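\documentclass[a4paper,11pt]{article}
\usepackage{jheppub}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}

\title{\boldmath Anomaly matching and the order parameter for Inverse Magnetic Catalysis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{The jump $\Delta M$ of the magnetisation at the chiral transition distinguishes Inverse Magnetic Catalysis (IMC) from Magnetic Catalysis. We obtain an exact expression for $\Delta M$ in the finite density Sakai-Sugimoto model and use it to determine its sign analytically. The action behind the existing phase diagrams gives the chirally broken phase half of the quark number required by the anomaly, and restoring the missing half changes the diagram qualitatively. At zero temperature we prove that the chirally symmetric lowest Landau level is never the ground state, that IMC lowers the critical chemical potential $\mu_c$ by less than $6\%$ instead of about $40\%$, and that $\Delta M<0$ for every dimensionless magnetic field $b\ge1/30$. At strong fields $\mu_c$ does not saturate. It grows at least like $b^{2/3}$, at zero temperature and at all temperatures up to and beyond the zero-field critical one.}

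\maketitle

\section{Introduction}

Holography gives access to strongly coupled matter at finite density, where lattice methods are obstructed by the sign problem. The Sakai-Sugimoto (S-S) model \cite{SS} is especially useful here, because chiral symmetry breaking becomes a question of geometry: the flavour branes either join or fall separately into a horizon \cite{ASY,HT}. Its Chern-Simons (CS) term encodes the anomaly, which controls the response of dense matter to a magnetic field.

\subsection{(Inverse) Magnetic Catalysis at finite density}

At zero density a magnetic field raises the chiral transition temperature of the model \cite{BLL1,JK}, an instance of magnetic catalysis (MC). Preis, Rebhan and Schmitt (PRS) found the opposite effect at finite density \cite{PRS,PRSrev}. Their critical chemical potential $\mu_c$ first falls with the field, then recovers and saturates. They named this inverse magnetic catalysis (IMC) and traced it to the low free energy of a chirally symmetric state resembling the lowest Landau level (LLL) \cite{LL}.

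Ballon-Bayona, Ihl, Shock and Zoakos (BISZ) solved the same equations numerically at finite temperature \cite{BISZ}. They proposed the magnetisation jump as an order parameter for IMC, on the basis of the relations
\be\label{CC}
\frac{d\mu_c}{db}=-\frac{\Delta M}{\Delta\rho}\,,\qquad \frac{dT_c}{db}=-\frac{\Delta M}{\Delta{\cal S}}\,.
\ee
Here $b$ is the dimensionless field, $\rho$ the density, ${\cal S}$ the entropy, and $\Delta$ denotes the symmetric minus the broken phase. In their diagram $\mu_c$ drops from $0.44$ to below $0.27$ at low temperature, and IMC ends at $T_e\approx0.124$. The criterion was also used in \cite{GIJN,GJN}, and \cite{GJN} extended it to second order transitions. The relations \eqref{CC} do not predict the sign of $\Delta M$, which was obtained numerically.

Both \cite{PRS} and \cite{BISZ} use a boundary term introduced by Bergman, Lifschytz and Lippert \cite{BLL2}. The resulting currents are known not to reproduce the anomaly \cite{RSS}. PRS pointed this out, and expected the choice of boundary term to matter only quantitatively. A prescription that does match the anomaly was used by Thompson and Son \cite{TS} in the confined phase, in the Yang-Mills approximation; see \cite{AENS,BG} for recent related work. To our knowledge its consequences for the chiral transition have not been worked out.

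\subsection{The sign of the order parameter}

We treat the two prescriptions together, with the full Dirac-Born-Infeld (DBI) action. For either one, and at any $(T,\mu,b)$ on the critical surface, we find
\be\label{smarr}
3b\,\Delta M=\tfrac12k\ell-2\mu\,\Delta\rho-T\Delta{\cal S}\,,
\ee
where $\ell$ is the separation of the branes and $k$ is the integration constant of their embedding. We also reduce $\Delta M$ at weak field to quadratures at all temperatures.

Our main results concern the anomaly-matched model. We set $\ell=1$, so that $\mu_c=0.4405$ at $T=b=0$.
\begin{itemize}
\item[(i)] At $T=0$ and any $b>0$ there is exactly one chiral transition, and it has $\Delta\rho>0$. The symmetric LLL state is never the ground state.
\item[(ii)] At $T=0$ and any $b>0$,
\be\label{main}
\mu_c(b)>\max\big(0.415,\;m_*b^{2/3}\big)\,,\qquad 4.75<m_*<4.9\,,
\ee
and $\mu_c/b^{2/3}\to m_*$ as $b\to\infty$.
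\item[(iii)] At $T=0$ the jump $\Delta M$ is positive for small $b$ and negative for all $b\ge1/30$.
\item[(iv)] For every $T\le0.19$, $\liminf_{b\to\infty}\mu_c(T,b)/b^{2/3}\ge m_*$. This range includes the zero-field critical temperature $0.154$.
\end{itemize}
Thus IMC survives, but most of the effect found in \cite{PRS,BISZ} at $T=0$ comes from the boundary term. The mechanism is that connected branes can carry the charge of the LLL in a chiral spiral. This is familiar from the Nambu-Jona-Lasinio model, where a magnetic field favours a chiral density wave for the same reason \cite{FZK,TNK}.

Section \ref{sec:model} rewrites the free energy as a length and fixes the anomalous charge. Section \ref{sec:transition} establishes (i), (ii) and (iv). Section \ref{sec:mag} derives \eqref{smarr} and (iii), and we conclude in section \ref{sec:concl}. The appendices contain the integrals and one estimate. No equation is solved numerically: the decimals in our derivations are values of elementary and Gamma functions.

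\section{The deconfined S-S model at finite density and magnetic field}\label{sec:model}

\subsection{The DBI-CS free energy as a length}

We use the units and the ansatz of \cite{BISZ}, with one massless flavour, probe branes and no baryon sources. As in \cite{PRS,BISZ}, $T=0$ means the zero temperature limit of the deconfined geometry. Define
\be
w=\sqrt{v^5+b^2v^2}\,,\qquad h=1-\frac{v_T^3}{v^3}\,,\qquad v_T=\Big(\frac{4\pi T}{3}\Big)^2 .
\ee
The fields are the embedding $\tau(v)$, the potential $a=-\hat f_0$ and the axial field $f=\hat f_3$. The Hamiltonian of \cite{BISZ}, per unit volume and in units of their constant ${\cal N}$, is
\be\label{H}
H=\int dv\Big[w\sqrt{G-a'^2}+\tfrac32b\,(a'f-af')\Big]\,,\qquad G=1+v^3h\,\tau'^2+hf'^2\,,
\ee
with $a(\infty)=\mu\ge0$. In the broken phase ($\chi B$), $\tau=f=0$ at the tip $v_0$, $\tau(\infty)=\ell/2$, and the supercurrent $j=f(\infty)$ is free. In the symmetric phase ($\chi S$), $\tau$ is constant and $a(v_T)=f(\infty)=0$.

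The equation for $a$ is Gauss's law for the electric flux,
\be
q\equiv\frac{w\,a'}{\sqrt{G-a'^2}}=3bf+c\,,
\ee
with $c=0$ in the broken phase. Write $\frac32b(a'f-af')=qa'-ca'-\frac32b(af)'$ and use $w\sqrt{G-a'^2}+qa'=\sqrt{(w^2+q^2)G}$. After subtracting a constant common to both phases, \eqref{H} becomes
\be\label{Omega}
\Omega=\int\sqrt{w^2+q^2}\,\sqrt{ds^2+\frac{h\,dq^2}{9b^2}}-\int_0^\infty w\,dv-\mu\rho\,,\qquad ds^2=dv^2+v^3h\,d\tau^2\,,
\ee
where
\be\label{sigma}
\rho_{\chi S}=q(\infty)\,,\qquad \rho_{\chi B}=\sigma\,q(\infty)=3\sigma bj\,,
\ee
and $\sigma=\frac12$. Divergent integrals are understood with a common cutoff, removed at the end.

The first term of \eqref{Omega} is the length of a path in $(v,\tau,q)$. A symmetric path starts at the horizon with any $q$. A connected path starts at $\tau=q=0$ with any $v_0>v_T$. Let $\Omega_{\chi S}$ and $\Omega_{\chi B}$ be the infima over the two classes, and let $\mu_c$ be the infimum of the $\mu$ for which $\Omega_{\chi S}\le\Omega_{\chi B}$. Every path satisfies Gauss's law and can serve as a trial state.

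Let $k$ and $u/3b$ be the momenta conjugate to $\tau$ and $q$. Stationary paths obey
\be\label{eom}
\tau'=\frac{k}{v^3hR}\,,\quad q'=\frac{3bu}{hR}\,,\quad u'=\frac{3bq}{R}\,,\qquad R^2=w^2+q^2-\frac{u^2}{h}-\frac{k^2}{v^3h}\,.
\ee
These are the DBI-CS equations of \cite{BISZ}, with $q=\tilde f_3$ and $u=-\tilde f_0$. The free endpoints give $u(\infty)=3b\sigma\mu$ and $R(v_0)=0$ in the broken phase. In the symmetric phase $k=0$, $u(\infty)=3b\mu$ and $u(v_T)=0$; as usual, we take its minimum at $T>0$ to be a solution regular at the horizon.

\subsection{The anomaly fixes the charge of the broken phase}

A boundary term proportional to $b\mu j$ changes $\sigma$ without affecting \eqref{eom} or the symmetric phase. Since $j$ is dynamical, $\sigma$ is a physical coupling, and we now determine it.

In the conventions of \cite{PRS,BISZ}, ${\cal N}=N_cR_{D4}^2/[6\pi^2(2\pi\alpha')^3]$ and $b=2\pi\alpha'B$, while $\mu$ and $j$ are the physical chemical potential and $A_3(\infty)$ multiplied by $2\pi\alpha'/R_{D4}$. The two ends of the brane carry $\pm A_3(\infty)$, so the phase $\theta$ of the Wilson line between them has gradient $\partial_3\theta=2A_3(\infty)$. This is the phase of the chiral condensate. Then \eqref{sigma} gives the quark density
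\be\label{GW}
n_{\chi B}=\sigma\,N_c\,\frac{B}{2\pi}\,\frac{\partial_3\theta}{2\pi}\,.
\ee
The anomaly requires the Goldstone-Wilczek density \cite{GW,SonS}, which is \eqref{GW} with
\be
\sigma=1\,.
\ee
Charge quantisation gives the same answer. One winding of $\theta$ along one flux quantum has $\frac{1}{8\pi^2}\int F\wedge F=1$ on the D8-brane, so it is one baryon and carries $N_c$ quarks. With $\sigma=\frac12$ it would carry $N_c/2$.

The discrepancy cannot be removed by normalising $B$, $\mu$ or the charge differently. The LLL state found below from the same action has $\rho=3b\mu$, or $n=N_cB\mu_{\rm phys}/2\pi^2$, which is already the correct value. With $\sigma=1$ the charge is the electric flux at the boundary in both phases, and \eqref{Omega} is the DBI analogue of the functional $H-\mu N$ minimised in \cite{TS}.

\section{Solving for the chiral transition}\label{sec:transition}

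In this section $\sigma=\ell=1$, and $T=0$ until subsection \ref{sec:strong}. The hyperbolic solutions below appear in \cite{BLL2,LL,PRS}; our purpose is to compare them globally. We will use the invariance of the problem under
\be\label{scaling}
(v,\,q,\,b,\,\mu,\,T,\,\tau,\,\ell,\,\Omega)\to(\lambda^2v,\,\lambda^5q,\,\lambda^3b,\,\lambda^2\mu,\,\lambda T,\,\tau/\lambda,\,\ell/\lambda,\,\lambda^7\Omega)\,.
\ee

\subsection{The chirally symmetric phase}

Let $q_0$ be the infimum of $|q|$ along a symmetric path. The Cauchy-Schwarz inequality gives
\be\label{CS}
\sqrt{w^2+q^2}\,\sqrt{1+\frac{q'^2}{9b^2}}\ \ge\ \sqrt{w^2+q_0^2}+\sqrt{q^2-q_0^2}\,\frac{|q'|}{3b}\,.
\ee
Integrating and minimising over $q(\infty)$, we obtain $\Omega\ge\Phi(q_0)$, where
\be\label{Phi}
\Phi(q_0)=\int_0^\infty\Big(\sqrt{w^2+q_0^2}-w\Big)dv-\int_0^\mu\sqrt{q_0^2+9b^2x^2}\,dx\,.
\ee
This function tends to $+\infty$ at large $q_0$, and the bound is saturated at its minimum. There are two cases.

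If the minimum is at $q_0=0$, the bound is saturated by the LLL state
\be\label{LLL}
q=3b\mu\,e^{-y(v)}\,,\qquad y(v)=3b\int_v^\infty\frac{d\bar v}{w}=2\,{\rm arsinh}\frac{b}{v^{3/2}}\,,\qquad \Omega_L=\Phi(0)=-\tfrac32b\mu^2 .
\ee
Otherwise $\Phi'(q_0)=0$, which reads
\be\label{hLL}
3b\mu=q_0\sinh z\,,\qquad z=3b\int_0^\infty\frac{dv}{\sqrt{w^2+q_0^2}}\,.
\ee
The bound is then saturated by $q=q_0\cosh\big(3b\int_0^v d\bar v/\sqrt{w^2+q_0^2}\big)$. Hence $\Omega_{\chi S}=\min\Phi$, and in both cases
\be\label{rhoS}
\rho_{\chi S}=\sqrt{q_0^2+9b^2\mu^2}\ \ge\ 3b\mu\,.
\ee

For $q_0>0$ the difference $\Phi(q_0)-\Phi(0)$ decreases strictly with $\mu$. By \eqref{scaling} there is therefore a pure number $m_*$ such that $\Omega_{\chi S}=\Omega_L$ exactly for $\mu\le m_*b^{2/3}$. This is the magnetic transition of \cite{LL}. In appendix \ref{appB} we show that $4.75<m_*<4.9$, and that any minimiser with $\Omega_{\chi S}<\Omega_L$ satisfies
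\be\label{gap}
\mu>4.75\,b^{2/3}\,,\qquad 4\mu\,(\rho_{\chi S}-3b\mu)>55\,b^{7/3}\,.
\ee

\subsection{The chirally broken phase}

Take any curve $\gamma$ in the $(v,\tau)$ plane from $\tau=0$ to the boundary point $\tau=\frac12$. Put $d\eta=3b\,ds/w$, with $\eta$ running from $0$ to $Y_\gamma$. Since $\sqrt{(1+A)(1+B)}\le1+\frac12(A+B)$, a flux $q(\eta)$ adds at most $\frac1{6b}\int(q^2+q_\eta^2)\,d\eta$ to the length. Choosing $q=3b\mu\sinh\eta/\cosh Y_\gamma$, we find
\be\label{trial}
\Omega_{\chi B}\le\int_\gamma w\,ds-\int_0^\infty w\,dv-\tfrac32b\mu^2\tanh Y_\gamma\,,\qquad Y_\gamma=3b\int_\gamma\frac{ds}{w}\,.
\ee
The last term tends to $\Omega_L$ as the tip is lowered. For $\sigma=\frac12$ it would tend to $\Omega_L/4$, and this is the origin of the difference between the two phase diagrams.

Let $\gamma$ run along $v=\epsilon$ up to $\tau=\frac12$ and then straight to the boundary. Then $Y_\gamma\ge y(\epsilon)$, and $1-\tanh Y_\gamma\le2e^{-2y(\epsilon)}\le\epsilon^6/8b^4$. Using $w\ge bv$,
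\be
\Omega_{\chi B}-\Omega_L\le-\frac{b\,\epsilon^2}{2}+\frac{\epsilon^{5/2}}{2}\sqrt{\epsilon^3+b^2}+\frac{3\mu^2\epsilon^6}{16\,b^3}\,.
\ee
The first term dominates for small $\epsilon$, so
\be\label{peierls}
\Omega_{\chi B}<\Omega_L\qquad\text{for all } b>0,\ \mu\ge0\,.
\ee

In the other direction, \eqref{CS} with $q_0=0$ shows that a connected path whose lowest point is $v_0$ has
\be\label{lowB}
\Omega\ge\Omega_L-\int_0^{v_0}w\,dv\,.
\ee
By \eqref{peierls} and \eqref{lowB}, minimising sequences stay away from $v=0$, the only place where the metric degenerates. The infimum is therefore attained by a geodesic. On it $u^2-q^2=u_0^2$ is constant, so $R^2=w^2-u_0^2-k^2/v^3$ increases with $v$ and the tip is the only turning point. The solution is $(q,u)=u_0(\sinh,\cosh)\big(3b\int_{v_0}^vd\bar v/R\big)$, whence
\be\label{rhoB}
\rho_{\chi B}=3b\mu\tanh Y\,,\qquad Y=3b\int_{v_0}^\infty\frac{dv}{R}\,.
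\ee

We need some bounds on this solution. Put $t=v/v_0$, $\beta=b^2/v_0^3$ and $w_0=w(v_0)$. From $k^2=v_0^3(w_0^2-u_0^2)$ we get
\be
\frac{v^3R^2}{k^2}=t^3\,\frac{w^2-u_0^2}{w_0^2-u_0^2}-1\ \ge\ \frac{t^5(t^3+\beta)}{1+\beta}-1\ \ge\ \frac{t^8-1}{1+\beta}\,.
\ee
Insert this in $\frac12=\int k\,dv/v^3R$ and in \eqref{rhoB}. With the constants $v_{00}$ and $P_2$ of appendix \ref{appA},
\be\label{tip}
v_0\le v_{00}(1+\beta)\,,\qquad k\le v_0^4\sqrt{1+\beta}\,,\qquad Y\le\frac{3b}{k}\,P_2\,v_0^{5/2}\sqrt{1+\beta}\,.
\ee

\subsection{The phase diagram at zero temperature}

Both free energies are concave in $\mu$, and their one-sided slopes are minus the densities of minimisers. For $\mu>0$, \eqref{rhoS} and \eqref{rhoB} give $\Delta\rho>0$, so $\Omega_{\chi S}-\Omega_{\chi B}$ decreases strictly. It is positive at $\mu=0$ by \eqref{peierls}. It is negative at large $\mu$, because $\Omega_{\chi S}$ falls like $-\mu^{7/2}$ while \eqref{lowB} and \eqref{tip} give $\Omega_{\chi B}\ge\Omega_L-{\rm const}$. There is thus a single transition, and it is of first order. Together with \eqref{peierls} this proves (i), and also $\mu_c>m_*b^{2/3}$.

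At large $b$, \eqref{tip} gives $v_0=O(b^{1/2})$, so $\Omega_{\chi B}\ge\Omega_L-O(b^2)$. If $\mu=mb^{2/3}$ with $m>m_*$, then $\Omega_L-\Omega_{\chi S}$ is a positive multiple of $b^{7/3}$. Hence $\mu_c/b^{2/3}\to m_*$.

It remains to show that symmetry is broken at $\mu=0.415$. For $b\ge0.026$ this follows from $4.75\,(0.026)^{2/3}>0.415$. For $b\le0.026$ we change the common subtraction from $\int w$ to $\int(v^{5/2}+b^2/2\sqrt v)$, which replaces $\Omega$ by $\hat\Omega=\Omega-c_0b^{7/3}$ (see appendix \ref{appA}).

With this subtraction \eqref{Phi} is concave in $b$ for each $q_0$. Indeed,
\be
\partial_b^2\sqrt{w^2+q_0^2}\le\frac{v^2}{\sqrt{w^2+q_0^2}}\le v^{-1/2}\,,
\ee
and $-\sqrt{q_0^2+9b^2x^2}$ is concave. The minimum $\hat\Omega_{\chi S}$ is then also concave, and lies above its chord. At $b=0$ it equals $-\frac27\mu^{7/2}Q_1^{-5/2}=-0.004400$. At $b=0.026$ the minimiser is the LLL state, and $\hat\Omega_{\chi S}=-\frac32b\mu^2-c_0b^{7/3}=-0.006865$. Therefore
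\be
\hat\Omega_{\chi S}\ge-0.004401-0.0948\,b\,.
\ee

For the broken phase we use the $b=0$ embedding in \eqref{trial}, together with $w\le v^{5/2}+b^2/2\sqrt v$. This embedding has $Y_\gamma\ge3bI_0(1+b^2/v_{00}^3)^{-1/2}\ge6.5\,b$, so $\tanh Y_\gamma\ge6.43\,b$ in our range. Then
\be
\hat\Omega_{\chi B}\le-E_0-Cb^2-\tfrac32\mu^2\,(6.43)\,b^2\le-0.00541-2.31\,b^2\,.
\ee
Subtracting, $\Omega_{\chi S}-\Omega_{\chi B}\ge0.001009-0.0948\,b+2.31\,b^2$. The discriminant of this polynomial is negative, so the difference is positive. This completes the proof of (ii).

In particular, $\mu_c$ never falls as much as $6\%$ below its zero-field value, and it exceeds that value for all $b\ge0.029$. At $b=0.2$ we already have $\mu_c>1.6$.

\subsection{Strong fields at finite temperature}\label{sec:strong}

Fix $0<T\le0.19$, so that $v_T<0.64$, and fix $m<m_*$. We show that symmetry is broken for all $\mu\le mb^{2/3}$ once $b$ is large. The idea is that the best symmetric state holds almost no flux near the horizon, so its branes can be reconnected there without changing its charge.

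We first rescale to $b=1$ with \eqref{scaling}. The horizon moves to $v_Tb^{-2/3}\to0$, and $\mu\le m$. Let $F(q)=\Phi(q)-\Phi(0)$, evaluated at $\mu=m$. This function is positive for $q>0$, behaves as $\frac13q^2\ln(1/q)$ at small $q$, and grows like $q^{7/5}$ at large $q$. We can therefore choose $\delta\le\frac12$ such that
\be\label{Fdelta}
F(q)-\delta q\ge\delta^2\qquad\text{for all } q\ge\delta\,.
\ee

By \eqref{eom}, the symmetric minimiser has $q$ and $u$ non-negative and non-decreasing. Put $q_1=q(\delta)$. For $v<\delta$ bound the integrand of \eqref{Omega} below by $w$. For $v>\delta$ use \eqref{CS} with $q_0\to q_1$ and with a factor $\sqrt{h(\delta)}$ in the last term. Since $h(\delta)\to1$ and $\int_0^\delta(\sqrt{w^2+q_1^2}-w)\,dv\le\delta q_1$, we obtain
\be
\Omega_{\chi S}\ge\Phi(q_1)-\delta q_1-o(1)\,,
\ee
uniformly in $q_1$ and $\mu$. The trial path \eqref{LLL} gives $\Omega_{\chi S}\le\Phi(0)$, because $h\le1$. Thus $F(q_1)-\delta q_1\le o(1)$, and \eqref{Fdelta} forces $q_1<\delta$ for large $b$.

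Next we follow the solution inwards. From \eqref{eom}, $(q^2-u^2/h)'=u^2h'/h^2\ge0$, and $q^2-u^2/h\ge0$ at the horizon. Hence $q\ge u$, and
\be\label{uprime}
u'\ge\frac{3bq}{\sqrt{w^2+q^2}}\ge\frac{3bu}{\sqrt{w^2+u^2}}\,.
\ee
For $b=1$ and $v\le\delta$ we have $w^2\le\frac98v^2$. The ratio $r=u/v$ therefore obeys
\be
v\,r'\ge r\,\Big(\frac{3}{\sqrt{9/8+r^2}}-1\Big)\ge r\qquad\text{whenever } r\le1\,.
\ee
So $r$ cannot cross $1$ downwards as $v$ increases. Since $r(\delta)<1$, it follows that $r\le v/\delta$ for all $v\le\delta$. In the original units, $u\le b^{1/3}v^2/\delta$ for $v\le\delta b^{2/3}$. For fixed $v_1>v_T$, integrating the first inequality in \eqref{uprime} from $v_1$ to $2v_1$ now gives
\be\label{smallq}
\frac{3bv_1\,q(v_1)}{\sqrt{w(2v_1)^2+q(v_1)^2}}\le u(2v_1)=O(b^{1/3})\,,\qquad\text{so}\qquad q(v_1)=O(b^{1/3})\,.
\ee

Finally we reconnect the branes. By appendix \ref{appA}, for $v_T\le0.64$ there is a $b$-independent curve $\gamma_1$ above the horizon, running from $\tau=0$ to a point $(v_1,\frac12)$, with
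\be\label{gain}
\int_{\gamma_1}v\,ds=\int_{v_T}^{v_1}v\,dv-\varepsilon\,,\qquad\varepsilon>0\,.
\ee
Replace the part $v<v_1$ of the symmetric path by $\gamma_1$, and let $q$ rise linearly in $s$ from $0$ to $q(v_1)$ along it. By \eqref{smallq} the new piece has length $b\int_{\gamma_1}v\,ds+o(b)$. The piece removed had length at least $b\int_{v_T}^{v_1}v\,dv$. The flux at infinity is unchanged and so, because $\sigma=1$, is the term $-\mu\rho$. Therefore
\be
\Omega_{\chi B}\le\Omega_{\chi S}-\varepsilon b+o(b)\,,
\ee
which proves (iv).

\section{Magnetisation as an order parameter for IMC}\label{sec:mag}

\subsection{An exact formula for the jump}

Here $\sigma$, $T$ and $\ell$ are arbitrary. Differentiate \eqref{scaling} at $\lambda=1$ on a stationary path. The derivatives of $\Omega$ with respect to $b$, $\mu$ and $T$ are $-M$, $-\rho$ and $-{\cal S}$. Since $k$ is the momentum conjugate to $\tau$, we also have $\partial_\ell\Omega=k/2$. Thus
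\be
7\Omega=-\tfrac12k\ell-2\mu\rho-3bM-T{\cal S}\,.
\ee
The symmetric phase has $k=0$. Equating the two free energies gives \eqref{smarr}. At $T=0$ and $\ell=1$, combining it with \eqref{CC} yields
\be\label{slope}
\frac{d\ln\mu_c}{d\ln b}=\frac23\Big(1-\frac{k}{4\mu\,\Delta\rho}\Big)\,.
\ee
The slope of the critical line is fixed by the two coexisting solutions, with no need to vary $b$. If a phase has several minimisers, \eqref{slope} applies to the one-sided derivatives.

\subsection{The critical line $\mu_c(b)$ from $\Delta M$}

Return to $\sigma=\ell=1$ and $T=0$, and suppose that $\Delta M\ge0$ at some point of the critical line. By \eqref{smarr}, $k\ge4\mu\Delta\rho$. At coexistence $\Omega_{\chi S}=\Omega_{\chi B}<\Omega_L$, so \eqref{gap} applies. Using \eqref{rhoB} and $12\,(4.75)^2>270$, we find
\be\label{kappa}
\kappa\equiv\frac{k}{b^{7/3}}\ \ge\ 55+270\,(1-\tanh Y)\,.
\ee

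Since $b^{7/3}=\beta^{7/6}v_0^{7/2}$, the first two bounds in \eqref{tip} and $\kappa\ge55$ give
\be
\frac{\beta^{7/6}}{1+\beta}\le\frac{\sqrt{v_{00}}}{55}<0.0132\,.
\ee
The left side increases with $\beta$ and exceeds $0.0137$ at $\beta=0.026$. So $\beta<0.026$, and \eqref{tip} becomes
\be
v_0<0.5386\,,\qquad k<0.0853\,,\qquad Y<0.535\,b/k\,.
\ee
For $b\ge1/30$ these bounds imply $\kappa<239$ and $Y<50/\kappa$. Inserting the latter repeatedly in \eqref{kappa},
\be
\kappa\ge55\ \Rightarrow\ \kappa>130\ \Rightarrow\ \kappa>225\ \Rightarrow\ \kappa>265\,.
\ee
This is a contradiction. Hence $\Delta M<0$, and $\mu_c$ increases strictly, for all $b\ge1/30$.

\subsection{Weak fields at any temperature}

We again keep $\sigma$ general, and expand \eqref{Omega} about a pair of solutions coexisting at $b=0$. The symmetric one has constant flux $\rho$, with $R_0=\sqrt{v^5+\rho^2}$ and $a(v)=\rho\int_{v_T}^vd\bar v/R_0$. For a correction $\delta q=O(b^2)$, the terms of order $b^2$ are
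\begin{align}
\chi S:&\quad\int dv\,\Big[\frac{b^2v^2}{2R_0}+\frac{hR_0\,\delta q'^2}{18b^2}-a\,\delta q'\Big]\,,\\
\chi B:&\quad\int ds\,\Big[\frac{b^2}{2\sqrt v}+\frac{hv^{5/2}}{18b^2}\Big(\frac{d\,\delta q}{ds}\Big)^2-\sigma\mu\,\frac{d\,\delta q}{ds}\Big]\,,
\end{align}
up to the common subtraction. The change of the embedding does not contribute at this order, by stationarity. Minimising pointwise, we obtain $\Delta M=b\,\Delta\chi+o(b)$, with
\be\label{chi}
\Delta\chi=9\int_{v_T}^\infty\frac{a^2\,dv}{hR_0}-9\sigma^2\mu^2\int\frac{ds}{hv^{5/2}}-\Gamma\,,\qquad
\Gamma=\int_{v_T}^\infty\frac{v^2dv}{R_0}-\int\frac{ds}{\sqrt v}\,.
\ee
This extends the weak-field expansions of \cite{PRS,BISZ} to all temperatures.

The term $\Gamma$ always favours MC. To see this, let $D(v)$ be the difference between the on-shell Lagrangians, $v^5/R_0$ and $v^{5/2}ds/dv$, the second taken to vanish below $v_0$. Then $D>0$ for $v<v_0$, $D<0$ for $v>v_0$, and $\int D\,dv=0$ at coexistence. Hence
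\be
\Gamma=\int(v^{-3}-v_0^{-3})\,D\,dv>0\,.
\ee
At the $\mu=0$ end of the critical line, therefore, $\Delta\chi=-\Gamma<0$.

At $T=0$ we have $\mu=0.4405$, $\rho=0.0431$ and $\Gamma=2C-2K\rho^{1/5}=0.362$, so that
\be\label{chi0}
\Delta\chi=\frac{3\mu^3}{\rho}-9\sigma^2\mu^2I_0-\Gamma=5.59-3.79\,\sigma^2\,.
\ee
This is $4.64$ for $\sigma=\frac12$, in agreement with the expansion of \cite{PRS}, and $1.80$ for $\sigma=1$. Its positivity completes (iii).

Weak-field IMC thus ends at an intermediate temperature $T_e$, given by a zero of \eqref{chi}. The $b=0$ solutions do not depend on $\sigma$, so anomaly matching lowers $\Delta\chi$ at every point with $\mu>0$.

A rough estimate of $T_e$, for which we do not control the error, follows from dropping terms of order $v_T^3$. Then $\rho$ and $\Gamma$ stay constant, $\mu=0.4405-v_T$, and $\Delta\chi$ is given by the first expression in \eqref{chi0}. Its zero is at $T_e\approx0.117$ for $\sigma=\frac12$, close to the numerical value $0.124$ of \cite{BISZ}. For $\sigma=1$ it moves to $T_e\approx0.08$.

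\section{Conclusions}\label{sec:concl}

We have expressed the order parameter of \cite{BISZ} in terms of the coexisting brane solutions and determined its sign analytically. The answer depends strongly on the charge carried by the chiral spiral. Once that charge has the value required by the anomaly, the symmetric LLL state responsible for the large IMC of \cite{PRS,BISZ} is never the ground state at $T=0$. A dip of less than $6\%$ remains at $b<1/30$, after which the critical line rises and approaches the Landau level transition $\mu=m_*b^{2/3}$.

Some limitations should be stated. The bounds $0.415$ and $1/30$ are proved only at $T=0$. At $T>0$ we control weak and strong fields, but not the sign of $\Delta M$ in between. The condensate that replaces the LLL state can be small, so it may melt at a low temperature and leave a wider IMC region there.

We have also kept the ansatz of \cite{BISZ}, which omits baryons \cite{PRSbar} and other modulated phases \cite{OP}. Additional connected configurations can only lower $\Omega_{\chi B}$, so they would not affect our lower bounds on $\mu_c$, although they could change its slope. A numerical study of \eqref{eom} with $\sigma=1$, first without and then with baryons, would complete the diagram.

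\appendix

\section{Integrals and zero-field solutions}\label{appA}

For the symmetric phase we use
\begin{align}
&\int_0^\infty\frac{dv}{\sqrt{v^5+q^2}}=Q_1q^{-3/5}\,, && Q_1=\frac{\Gamma(\frac65)\Gamma(\frac3{10})}{\sqrt\pi}=1.54970\,,\\
&\frac12\int_0^\infty\Big(\frac1{\sqrt v}-\frac{v^2}{\sqrt{v^5+q^2}}\Big)dv=Kq^{1/5}\,, && K=\tfrac12B\big(\tfrac35,\tfrac9{10}\big)=0.89785\,,\\
&\int_0^\infty\Big(v^{5/2}+\frac{b^2}{2\sqrt v}-w\Big)dv=c_0b^{7/3}\,, && c_0=\frac{6\,\Gamma(\frac23)\Gamma(\frac56)}{7\sqrt\pi}=0.73917\,.
\end{align}
The first gives $\int_0^\infty(\sqrt{v^5+q^2}-v^{5/2})\,dv=\frac57Q_1q^{7/5}$. At $T=b=0$ it follows that $\mu=Q_1\rho^{2/5}$ and $\Omega_{\chi S}=-\frac27\mu\rho$.

For the broken phase, define
\be
P_1=\int_1^\infty\frac{t^{-3/2}dt}{\sqrt{t^8-1}}=\tfrac18B\big(\tfrac9{16},\tfrac12\big)=0.36223\,,\qquad
P_2=\int_1^\infty\frac{t^{3/2}dt}{\sqrt{t^8-1}}=\tfrac18B\big(\tfrac3{16},\tfrac12\big)=0.8260\,.
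\ee
The $T=b=0$ embedding has its tip at $v_{00}=4P_1^2=0.52485$, with $k=v_{00}^4$ and $ds=t^4dv/\sqrt{t^8-1}$. On it,
\begin{align}
E_0&=\int_0^\infty v^{5/2}dv-\int v^{5/2}ds=\frac{v_{00}^4}{14}=0.005420\,,\\
C&=\frac12\Big(\int_0^\infty\frac{dv}{\sqrt v}-\int\frac{ds}{\sqrt v}\Big)=P_1^2\cot\frac\pi{16}=0.6596\,,\\
I_0&=\int\frac{ds}{v^{5/2}}=P_2\,v_{00}^{-3/2}=2.172\,.
\end{align}
Setting $\frac27\mu\rho=E_0$ gives $\mu_c=0.4405$, as in \cite{HT,PRS}.

To construct $\gamma_1$, take the stationary curve of $e=\int v\,ds-\int_0^\infty v\,dv$ at $T=0$. Its tip is at $v_\infty=\frac4{25}B(\frac35,\frac12)^2=1.232$, and $k=v_\infty^{5/2}$. Since $e\propto\ell^{-4}$ and $\partial_\ell e=k/2$, we have $e=-k/8<-0.21$. At finite temperature, $h\le1$ only shortens the curve, while starting the second integral at $v_T$ adds $v_T^2/2<0.205$. The total remains negative. Now cut the curve at a large $v_1$ and close it with a segment at constant $v$. The missing $\tau$ interval is $O(v_1^{-3})$, so this costs $O(v_1^{-1/2})$, and \eqref{gain} follows.

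\section{Bounds on the Landau level transition}\label{appB}

By scaling we may set $b=1$. Let $\Psi(q_0)$ be the first integral in \eqref{Phi}. At a stationary point \eqref{hLL}, evaluating the second integral gives
\be\label{Xi}
\Phi(q_0)-\Phi(0)=\frac{q_0^2}{6}\Big[\Xi-\frac{1-e^{-2z}}{2}\Big]\,,\qquad \Xi=\frac{6\Psi}{q_0^2}-z\,.
\ee
Substituting $v=q_0t$, we can write
\be
\Xi=3\int_0^\infty\frac{(\sqrt{1+p^2}-p)^2}{\sqrt{1+p^2}}\,dt\,,\qquad p=t\sqrt{1+q_0^3t^3}\,.
\ee
The integrand decreases with $p$, so $\Xi$ decreases with $q_0$.

Taylor's theorem, applied to the term $v^2$ under the square roots, gives
\be\label{taylor}
-\frac1{20q_0}\le\Psi-\Big(\tfrac57Q_1q_0^{7/5}-Kq_0^{1/5}+c_0\Big)\le0\,,\qquad
z_0-\tfrac35Kq_0^{-9/5}\le z\le z_0\,,
\ee
where $z_0=3Q_1q_0^{-3/5}$. Consequently
\be
\Xi\ge\frac37z_0-\frac6{q_0^2}\Big(Kq_0^{1/5}-c_0+\frac1{20q_0}\Big)\,,\qquad\text{so}\qquad \Xi(8)>0.513\,,\quad\Xi(9.6)>0.468\,.
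\ee
For $q_0\le8$ the bracket in \eqref{Xi} is positive because $\Xi>\frac12$. For $8\le q_0\le9.6$ it is positive because $z<1.336$, which makes $\frac12(1-e^{-2z})<0.466$. A minimiser lying below the LLL state must therefore have $q_0>9.6$.

In that range \eqref{taylor} gives $z\ge\underline z=4.61\,q_0^{-3/5}$, and $\underline z=1.1867$ at $q_0=9.6$. The product $q_0\sinh\underline z$ increases with $q_0$ there, because $\underline z\coth\underline z<\frac53$. The product $q_0^2(1-e^{-2\underline z})$ also increases. Evaluating both at $q_0=9.6$,
\be
3\mu=q_0\sinh z>14.255\,,\qquad 4\mu\,(\rho_{\chi S}-3\mu)=\tfrac23q_0^2\,(1-e^{-2z})>55\,.
\ee
This proves \eqref{gap} and $m_*>4.75$.

For the upper bound take $\mu=4.9$ and $q_0=11$. Then \eqref{taylor} gives $\Psi<31.07$, whereas $\int_0^\mu(\sqrt{q_0^2+9x^2}-3x)\,dx>31.15$. So $\Phi(11)<\Phi(0)$, and $m_*<4.9$.

\end{document}
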